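\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\reals{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Rec{{\sf Rec}}
\def\Adv{{\sf Adv}}
\def\eps{\varepsilon}

\title{Computational Secret Shares Must Be as Long as Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study secret sharing with computational security, where the dealer may publish an arbitrarily long string in addition to the private shares. Security against time $2^\lambda$ can be obtained by publishing encrypted shares and giving each party a key of about $\lambda$ bits. Abram, Beimel, Ishai, Kushilevitz and Narayanan showed that one can sometimes go below the key length. Under a planted clique assumption, every forbidden-graph access structure on $n$ parties has $O(\log n)$-bit shares that resist all polynomial-time attacks. Whether this is possible for general access structures remained open, and the best lower bound was $\Omega(\log\log n)$.

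We show that it is impossible, already for graph access structures. For an explicit bipartite graph and all $\ell\le cn^{1/3}$, every scheme with $\ell$-bit shares is broken using $2^\ell\,{\rm poly}(\ell)$ calls to its own reconstruction procedure. Hence polynomial-time security requires $\omega(\log n)$ bits, and security $2^\lambda$ requires $\lambda-O(\log\lambda)$ bits. The bound is unconditional, and encryption with a random oracle matches it up to the logarithmic term.

We also prove a bound of $2\lambda-O(\log\lambda)$ against quantum attacks, and we construct graphs in which almost every party needs a share of key length.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A secret sharing scheme \cite{Bla79,Sha79} distributes a secret among $n$ parties so that only prescribed coalitions can recover it. Its main cost is the length of the share that each party must store privately. If security is needed only against efficient attackers, the dealer can encrypt each share under a separate key, publish the ciphertexts, and hand out the keys. This reduces the share size to the key length. The keys themselves must have $\omega(\log n)$ bits, because shorter ones can be enumerated in polynomial time.

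Abram, Beimel, Ishai, Kushilevitz and Narayanan \cite{ABIKN} asked whether this barrier is inherent in cryptography with public information:
\begin{quote}
``is it possible to achieve security against an arbitrary ${\rm poly}(n)$-time adversary with $O(\log n)$-size messages?''
\end{quote}
For a restricted class of access structures they gave a positive answer, assuming hardness of planted clique. In their schemes a share is the name of a vertex in a public random graph. An attacker can list all possible values of a missing share, but cannot tell which one is right. Here we ask how far this phenomenon extends. Our negative answer uses only the following standard class of access structures.

\begin{definition}\label{def:scheme}
Let $\Gamma=(V,E)$ be a graph whose $n$ vertices are the parties. A \emph{scheme} for $\Gamma$ consists of a randomized dealer and a procedure $\Rec$ with values in $\{+1,-1\}$. The dealer maps a secret $s\in\{+1,-1\}$ to a public string $I$ and shares $x_i\in\Sigma_i=\{0,1\}^{\ell_i}$, $i\in V$. The \emph{share size} is $\max_i\ell_i$. The scheme has \emph{error} $\delta$ if, for both values of $s$ and every edge $\{i,j\}$,
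\[
\prob\big(\Rec(I;i,x_i;j,x_j)=s\big)\ge 1-\delta\,.
\]
An \emph{attack} is an independent set $B\subseteq V$, together with a randomized algorithm that receives $I$ and $(x_i)_{i\in B}$ and outputs $\hat s\in\{+1,-1\}$. Its \emph{advantage} is $\E[s\hat s]$ for a uniform secret. Its \emph{cost} is its running time, where each call to $\Rec$ counts as one step. The scheme is \emph{$(\lambda,\eps)$-secure} if every attack of cost at most $2^\lambda$ has advantage at most $\eps$.
\end{definition}

The advantage equals the usual quantity $\prob(\hat s=1\,|\,s=1)-\prob(\hat s=1\,|\,s=-1)$. We place no limit on the length of $I$ or on the running time of the dealer. We assume that $\Rec$ returns a sign on all strings of the right lengths, which is arranged by stopping it at its time bound. We also assume that it is deterministic, since an attacker can sample its coins once and treat them as part of $I$.

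Three questions arise:
\begin{itemize}
\item Does every graph have a scheme with $O(\log n)$-bit shares that is secure against polynomial time?
\item For a given security level $2^\lambda$, how far below $\lambda$ can the share size be?
\item Which property of $\Gamma$ makes short shares unsafe?
\end{itemize}
To our knowledge, the best previous lower bound in this model, for any access structure, is the $\Omega(\log\log n)$ bound of \cite{ABIKN}. The difficulty is that exhaustive search needs a way to test candidates. A scheme may contain many false shares that pass every natural consistency check, and the dealer is free to design these with the attack in mind.

Our results are as follows.
\begin{enumerate}
\item Section \ref{sec:limits} answers the first two questions. For an explicit point--line incidence graph, security $2^\lambda$ requires shares of $\lambda-O(\log\lambda)$ bits. In particular, $O(\log n)$ bits do not suffice against polynomial time. In the random oracle model, $\lambda+O(1)$ bits suffice for every graph.
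\item Section \ref{sec:attacks} gives the attack behind the lower bound. It succeeds whenever $\Gamma$ contains a suitably edge-ordered subgraph whose density is large compared with the share size. It constructs a usable substitute for a missing share, and never needs to identify the true one. A quantum implementation doubles the lower bound.
\item Section \ref{sec:total} treats the total share size. There are graphs for which the lower bound applies to all but $o(n)$ of the parties.
\end{enumerate}
Thus, for worst-case access structures, no hardness assumption can improve on ideal encryption by more than $O(\log\lambda)$ bits per party.

\subsection{Related work}

In a \emph{forbidden-graph} access structure, privacy is required only for single parties and non-adjacent pairs. These are the structures for which \cite{ABIKN} obtain logarithmic shares. Bogdanov, Jones, Rosen and Zadik \cite{BJRZ} extend the construction to protect independent sets of size $o(\log n)$, with shares of $(1+\eps)\log n$ bits. They rely on a planted random subgraph conjecture, for which they give low-degree evidence. They also observe that this planted problem becomes easy once about $\log n$ vertices are revealed. We show that, on our graph, every scheme with logarithmic shares is broken by $O(\log^3 n)$ parties. Forbidden-graph schemes based on planted tensors are studied in \cite{LQTZ}.

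On the negative side, \cite{ABIKN} prove their $\Omega(\log\log n)$ bound for threshold schemes, and show that computational security does not help for one-bit shares. Feige and Pauzner \cite{FP25} study a graph problem motivated by the threshold case. Threshold structures cannot give a superlogarithmic bound, because Shamir's scheme has $O(\log n)$-bit shares. Larsen and Simkin \cite{LS20} show that some access structure needs either long shares or hard reconstruction. Graphs, in contrast, always have efficient schemes.

The use of encryption to shorten shares goes back to Krawczyk \cite{Kra93}; see \cite{ABIKLV} for succinct computational schemes for general structures. Entropy methods give lower bounds against unbounded attackers, for graphs \cite{BDDV,Csi07} and for more general structures \cite{Csi97,Bei23,Wil26}. These proofs do not supply an efficient attacker. A recurring idea in them is that each step along a chain of growing coalitions reveals fresh information about a few fixed shares, and our use of an edge order has the same flavor. Incidence graphs were used for lower bounds on linear schemes in \cite{BGP97}.

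Our algorithmic tool is the exponential weights method \cite{LW94,FS97}. It is known that boosting and min-max arguments can simulate a short random variable so as to fool a class of tests \cite{TTV09,VZ13,JP14}. We use this idea at every edge of the graph. The additional problem here is that the relevant test involves the secret, while the simulator must be trained from the shares of an independent set.

\subsection{Notations}

We write $[k]=\{1,\dots,k\}$, $\log$ for the binary logarithm, and $\ln$ for the natural one. A graph $F$ has $v(F)$ vertices, $e(F)$ edges, and \emph{density} $\rho(F)=e(F)/v(F)$. For a distribution $\mu$ and a function $g$ on the same finite set, $\langle\mu,g\rangle$ is the mean of $g$ under $\mu$. The symbol $C_0$ denotes a sufficiently large absolute constant.

\section{Limits on the share size}
\label{sec:limits}

Consider the following points and lines in the $(t,z)$-plane:
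\begin{align}
\cP_d=[d]\times[2d^2]\,,\qquad \cL_d=\big\{\{z=jt+c\}:\ j\in[d],\ c\in[d^2]\big\}\,.
\end{align}
This is Elekes's configuration with many incidences \cite{Ele02}. Let $\Gamma_d$ be the bipartite graph on $\cP_d\cup\cL_d$ that joins each line to the points on it. Every line contains $d$ of the points, and every point lies on at most $d$ of the lines. Hence $\Gamma_d$ has $n=3d^3$ vertices, $d^4$ edges, and density $d/3$. For $k\le d$, the graph $\Gamma_k$ is an induced subgraph of $\Gamma_d$.

\begin{theorem}\label{thm:lower}
Let $\eps,\delta\ge0$ satisfy $\eps+2\delta<1$. There is a constant $C=C(\eps,\delta)$ such that, whenever $2\le\lambda\le d/C$, every $(\lambda,\eps)$-secure scheme for $\Gamma_d$ with error $\delta$ has share size at least
\begin{align}
\lambda-C\log\lambda\,.
\end{align}
\end{theorem}

For logarithmic shares the proof gives the following.

\begin{corollary}\label{cor:log}
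Consider schemes for the graphs $\Gamma_d$ with error $\delta$, share size $O(\log n)$, and reconstruction time ${\rm poly}(n)$. There is a polynomial-time attack with advantage at least
\[
1-2\delta-O\big(n^{-1/6}\sqrt{\log n}\big)\,.
\]
Further, for each fixed $\gamma>0$ and all large $n$, there is a polynomial-time attack by $O(\log^3 n)$ parties with advantage at least $1-2\delta-\gamma$.
\end{corollary}

\begin{remark}
Both hypotheses of Theorem \ref{thm:lower} are needed. If $\delta\le1/2$ and the dealer publishes a bit that equals $s$ with probability $1-\delta$, then the shares can be empty and no attack has advantage above $1-2\delta$. Also, $\Gamma_d$ has a perfectly private scheme with $d$-bit shares, obtained by sharing $s$ independently on each edge. So the range of $\lambda$ is optimal up to a constant factor.
\end{remark}

\begin{remark}
If $\Rec$ takes time $T$ and attacks are charged for their full running time, the bound becomes $\lambda-\log T-O(\log\lambda)$. The attack uses $I$ only through calls to $\Rec$, so Theorem \ref{thm:lower} also holds relative to any oracle.
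\end{remark}

The next theorem is the folklore encryption construction. We include it to show that the lower bound is tight.

\begin{theorem}\label{thm:upper}
Let $\Gamma$ be a graph on $n$ vertices, let $U$ be an independent set of $\Gamma$, and let $\lambda>0$ and $\eps\in(0,1)$. In the random oracle model, $\Gamma$ has a $(\lambda,\eps)$-secure scheme with error $0$ and at most $n^2$ public bits. The parties in $U$ receive one bit each, and the others receive $\lceil\lambda+2+\log(1/\eps)\rceil$ bits each.
\end{theorem}

In this model the optimal share size for $\Gamma_d$ is therefore $(1+o(1))\lambda$, for fixed $\eps>0$ and $\lambda\to\infty$ in the range of Theorem \ref{thm:lower}. Further examples are given in Appendix \ref{app:examples}.

\section{Computationally efficient attacks}
\label{sec:attacks}

\subsection{Exponential weights algorithm}

We first isolate the property of $\Gamma_d$ that the attack uses.

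\begin{definition}\label{def:admissible}
An \emph{ordered subgraph} of $\Gamma$ is a bipartite subgraph $F$ with at least one edge, together with a linear order on its edges. Its two sides are a set $\cP$ of \emph{points}, which must be independent in $\Gamma$, and a set $\cL$ of \emph{lines}. We write its edges as $e=(L,v)$ with $L\in\cL$ and $v\in\cP$.

The \emph{cone} $K(e)$ of $e=(L,v)$ is the set of endpoints $v_k$ of all walks
\begin{align}\label{eq:walk}
L,\ v,\ L_1,\ v_1,\ \dots,\ L_k,\ v_k\qquad(k\ge1)
\end{align}
in $F$ whose successive edges are strictly decreasing. We call $F$ \emph{admissible} if, for every edge $e=(L,v)$, no point of $K(e)$ is adjacent to $L$ in $\Gamma$.
\end{definition}

In an admissible subgraph, each edge $e=(L,v)$ defines an independent set of $\Gamma$,
\[
B_e=\{L\}\cup K(e)\,.
\]
This coalition would learn the secret if it also held the share of $v$.

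\begin{lemma}\label{lem:plane}
Let $\Gamma$ be the incidence graph of finitely many points and non-vertical lines in $\reals^2$, with at least one incidence. Order the edges $(L,v)$ by the slope of $L$, then by the abscissa of $v$, and break the remaining ties arbitrarily. With this order, $\Gamma$ is an admissible subgraph of itself.
\end{lemma}

Fix a scheme whose shares on $F$ have at most $\ell$ bits. A \emph{test} for a line $L$ is a pair $h=(p,\tau)\in\Sigma_L\times\{+1,-1\}$, which represents a guess for the share of $L$ and for the secret. For $e=(L,v)$ and $w\in\Sigma_v$, put
\begin{align}
f_e(h,w)=\tau\cdot\Rec(I;L,p;v,w)\,.
\end{align}
With degrees taken in $F$, define for non-isolated points $v$ and lines $L$
\begin{align}\label{eq:rates}
a=(\ell+1)\ln2\,,\qquad \eta_v=\sqrt{\frac{2a}{\deg v}}\,,\qquad \eta_L=\frac12\sqrt{\frac{2a}{\deg L}}\,.
\end{align}

\begin{algorithm}
\caption{Substitute shares along an ordered subgraph $F$\label{alg:main}}
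\textbf{Input:} the public string $I$, and a string $y_v\in\Sigma_v$ for each point $v$\\
\textbf{Output:} a string $w_e\in\Sigma_v$ for each edge $e=(L,v)$
\begin{algorithmic}[1]
\FOR{each edge $e=(L,v)$ of $F$, in increasing order}
\STATE Let $\mu_e$ be the distribution on $\Sigma_v$ given by
\[
\mu_e(w)\ \propto\ \exp\Big\{\eta_v\sum_{e'=(L',v)<e}f_{e'}(h_{e'},w)\Big\}
\]
\STATE Let $\nu_e$ be the distribution on tests for $L$ given by
\[
\nu_e(h)\ \propto\ \exp\Big\{\eta_L\sum_{e'=(L,u)<e}\big[f_{e'}(h,y_u)-f_{e'}(h,w_{e'})\big]\Big\}
\]
\STATE Draw $w_e\sim\mu_e$ and $h_e\sim\nu_e$, using fresh independent randomness for each
\ENDFOR
\end{algorithmic}
\end{algorithm}

The attack of the coalition $B_e$, for $e=(L,v)$, is as follows. It runs Algorithm \ref{alg:main} with $y_u=x_u$ for $u\in K(e)$, and with $y_u$ equal to the zero string for all other points. It then outputs
\begin{align}\label{eq:output}
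\hat s_e=\Rec(I;L,x_L;v,w_e)\,.
\end{align}

To see why this works, suppose the algorithm is given the true shares of all points. Each line looks for a test that separates true shares from substitutes. Each point produces substitutes that pass the tests proposed to it so far. There are few possible shares and few possible tests, so both kinds of learner have small regret. It follows that no fixed choice of one test per line separates true shares from substitutes on average. One such choice is $(x_L,s)$, which the true shares pass. Hence the substitutes also reconstruct $s$ when paired with $x_L$. Finally, the order ensures that $w_e$ depends only on shares in $K(e)$.

\begin{theorem}\label{thm:attack}
Let $F$ be an admissible subgraph of $\Gamma$. Consider a scheme for $\Gamma$ with error $\delta$, in which every vertex of $F$ has a share of at most $\ell$ bits. The attacks above can be implemented with at most $3e(F)2^\ell$ calls to $\Rec$ and cost at most $2^\ell(v(F)+\ell)^{C_0}$ each, so that their advantages $\Adv_e$ satisfy
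\begin{align}\label{eq:main}
\frac{1}{e(F)}\sum_{e\in E(F)}\Adv_e\ \ge\ 1-2\delta-3\sqrt{\frac{\ell+1}{\rho(F)}}\,.
\end{align}
\end{theorem}

\begin{remark}
The attack needs no advice about the scheme. One may choose the edge $e$ uniformly at random, and the dealer's algorithm is never invoked.
\end{remark}

\subsection{Quantum implementation}

The procedure $\Rec$ is a public classical algorithm, so a quantum attacker can evaluate it in superposition. We charge one step for such a call as well. The shares and the public string remain classical.

\begin{theorem}\label{thm:quantum}
Under the assumptions of Theorem \ref{thm:attack}, there are quantum attacks of cost at most $2^{\ell/2}(v(F)+\ell)^{C_0}$ that satisfy \eqref{eq:main}. Consequently, if security is required against quantum attacks, then Theorem \ref{thm:lower} holds with the bound $2\lambda-C\log\lambda$.
\end{theorem}

The exponent $\ell/2$ is the same as that of Grover search for an $\ell$-bit key.

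\section{The case of total share size}
\label{sec:total}

Theorem \ref{thm:lower} concerns the longest share. It cannot hold for most parties of $\Gamma_d$, because Theorem \ref{thm:upper} allows all the points to have one-bit shares. For other graphs, almost every share must be long.

\begin{theorem}\label{thm:total}
For every sufficiently large prime $q$ there is a graph on $n=q^2$ vertices with the following property. Let $\eps,\delta,C$ be as in Theorem \ref{thm:lower}, and let $2\le\lambda\le n^{1/8}/(2C)$. In every $(\lambda,\eps)$-secure scheme for this graph with error $\delta$, all but at most $n^{19/20}$ parties have shares of at least $\lambda-C\log\lambda$ bits.
\end{theorem}

\begin{remark}
For $\lambda\to\infty$ in this range, the total share size is at least $(1-o(1))n\lambda$. Theorem \ref{thm:upper} gives $(1+o(1))n\lambda$ for fixed $\eps>0$. The graph in Theorem \ref{thm:total} is obtained by a random construction.
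\end{remark}

\appendix

\section{Examples}
\label{app:examples}

\begin{example}
Let $p>2d^2$ be prime. For $j,t\in[d]$, $c\in[d^2]$ and $z\in[2d^2]$, the congruence $z\equiv jt+c\pmod p$ holds only if $z=jt+c$. Hence the point--line incidence graph of $\F_p^2$ contains $\Gamma_d$ as an induced subgraph. The bound of Theorem \ref{thm:lower} therefore applies to it, for $\lambda$ up to a small constant times $\sqrt p$.
\end{example}

\begin{example}
In the directed connectivity access structure, the parties are the arcs of a network. A coalition is authorized if it contains a path from the source to the sink. Take arcs from the source to each line of $\Gamma_d$, from each line to its points, and from each point to the sink. Given a scheme for this network, move the shares of the middle arcs into the public string. The result is a scheme for $\Gamma_d$, so directed connectivity also requires shares of key length.
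\end{example}

\begin{example}
Let $\Gamma$ be the hypercube on $n=2^k$ vertices. Call the even vertices points and the odd vertices lines, and order the edges by coordinate direction. A walk as in \eqref{eq:walk} has at least three edges, all in different directions, so it cannot end next to its starting vertex. Thus $\Gamma$ is admissible, with density $k/2$. For fixed $\eps+2\delta<1$, Theorem \ref{thm:attack} shows that polynomial-time security requires $\Omega(\log n)$ bits. Sharing independently on each edge uses $\log n$ bits.
\end{example}

\begin{example}
Density alone is not enough. A complete bipartite graph has a perfect scheme with one-bit shares. In any of its admissible subgraphs all cones are empty. Each edge is then either the largest at its point or the smallest at its line, so the density is at most $1$.
\end{example}

\section{Proofs: Efficient attacks}

We begin with the standard regret bound for exponential weights \cite{LW94,FS97}.

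\begin{lemma}\label{lem:hedge}
Let $\Omega$ be a finite set, let $a>0$ satisfy $a\ge\ln|\Omega|$, and let $g_1,\dots,g_k:\Omega\to[-R,R]$ be arbitrary functions. Put $\eta=R^{-1}\sqrt{2a/k}$, and let $\pi_i(\omega)\propto\exp\{\eta\sum_{j<i}g_j(\omega)\}$. Then, for every $\omega^*\in\Omega$,
\[
\sum_{i=1}^k\big[g_i(\omega^*)-\langle\pi_i,g_i\rangle\big]\le R\sqrt{2ak}\,.
\]
\end{lemma}

\begin{proof}
Let $Z_i=\sum_\omega\exp\{\eta\sum_{j\le i}g_j(\omega)\}$. By Hoeffding's lemma,
\[
\ln\frac{Z_i}{Z_{i-1}}=\ln\langle\pi_i,\exp(\eta g_i)\rangle\le\eta\langle\pi_i,g_i\rangle+\frac{\eta^2R^2}{2}\,.
\]
Also $\ln Z_k\ge\eta\sum_ig_i(\omega^*)$ and $\ln Z_0\le a$. Summing over $i$ bounds the left side of the claim by $a/\eta+k\eta R^2/2=R\sqrt{2ak}$.
\end{proof}

This inequality is deterministic. We may therefore apply it to each outcome of a random experiment, however $\omega^*$ and the functions $g_i$ depend on that outcome.

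Next we check which inputs a substitute depends on. Realize each draw in Algorithm \ref{alg:main} as a function of its distribution and of a seed, with all seeds independent.

\begin{lemma}\label{lem:local}
Fix $I$ and the seeds. For every edge $e$, the string $w_e$ depends only on $(y_u)_{u\in K(e)}$.
\end{lemma}

\begin{proof}
We use induction along the edge order. Let $e=(L,v)$. The string $w_e$ is determined by the tests $h_{e'}$ with $e'=(L',v)<e$. Each such test is determined by the pairs $(y_u,w_{e''})$ with $e''=(L',u)<e'$.

For these edges the walk $L,v,L',u$ is decreasing, so $u\in K(e)$. Any decreasing walk that starts with $L',u$ remains decreasing when $L,v$ is placed in front of it, so $K(e'')\subseteq K(e)$. By induction, $w_{e''}$ depends only on the inputs in $K(e'')$. The claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:plane}}

The points form an independent set. Consider a decreasing walk \eqref{eq:walk}, and put $L_0=L$ and $v_0=v$. For $1\le i\le k$ we have
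\[
(L_{i-1},v_{i-1})>(L_i,v_{i-1})>(L_i,v_i)\,.
\]
Distinct lines through a point have distinct slopes, so $L_i$ has smaller slope than $L_{i-1}$. Distinct points of a non-vertical line have distinct abscissas, so $v_i$ lies to the left of $v_{i-1}$.

Let $L$ have equation $z=jt+c$, and put $\phi(t,z)=z-jt-c$. The step from $v_{i-1}$ to $v_i$ moves left along a line of slope less than $j$, and so it strictly increases $\phi$. Since $\phi(v_0)=0$, we get $\phi(v_k)>0$. Thus $v_k$ is not on $L$. \qed

\subsection{Proof of Theorem \ref{thm:attack}}

Write $m=e(F)$. We first assume that all draws are exact, and denote the resulting advantages by $A_e$.

\paragraph{A common experiment.}
Choose $s$ uniformly, run the dealer, and run Algorithm \ref{alg:main} with $y_v=x_v$ for all points $v$. This run is used only in the analysis. By Lemma \ref{lem:local}, the coalition $B_e$ obtains the same string $w_e$ when it uses the same seeds. Therefore, in this one experiment,
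\begin{align}\label{eq:Ae}
A_e=\E\big[s\cdot\Rec(I;L,x_L;v,w_e)\big]\qquad\text{for every }e=(L,v)\,.
\end{align}
Define
\[
\Delta_e=f_e(h_e,x_v)-f_e(h_e,w_e)\,.
\]
Condition on $s$, on the output of the dealer, and on all draws at edges smaller than $e$. Then $\mu_e$ and $\nu_e$ are fixed, and $(w_e,h_e)$ has law $\mu_e\otimes\nu_e$. Averaging over $w_e$ alone, or over $h_e$ alone, gives
\begin{align}
\E\Delta_e&=\E\big[f_e(h_e,x_v)-\langle\mu_e,f_e(h_e,\cdot)\rangle\big]\,,\label{eq:avgw}\\
\E\Delta_e&=\E\big\langle\nu_e,\ f_e(\cdot,x_v)-f_e(\cdot,w_e)\big\rangle\,.\label{eq:avgh}
\end{align}

\paragraph{Regret at a point.}
Fix a non-isolated point $v$. Apply Lemma \ref{lem:hedge} to the functions $f_e(h_e,\cdot)$, for the edges $e$ at $v$ in increasing order. Here $\Omega=\Sigma_v$, $R=1$ and $\omega^*=x_v$. By \eqref{eq:rates}, the distributions in the lemma are the $\mu_e$. Taking expectations and using \eqref{eq:avgw}, we obtain
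\begin{align}\label{eq:point}
\sum_{e\ni v}\E\Delta_e\le\sqrt{2a\deg v}\,.
\end{align}

\paragraph{Regret at a line.}
Fix a non-isolated line $L$. Apply Lemma \ref{lem:hedge} to the functions
\[
g_e(h)=f_e(h,x_v)-f_e(h,w_e)\,,
\]
for the edges $e=(L,v)$ in increasing order. Now $\Omega=\Sigma_L\times\{+1,-1\}$, $R=2$ and $\omega^*=(x_L,s)$. The distributions in the lemma are the $\nu_e$. Correctness of the scheme and \eqref{eq:Ae} give
\[
\E\, g_e\big((x_L,s)\big)=\E\big[s\cdot\Rec(I;L,x_L;v,x_v)\big]-A_e\ge1-2\delta-A_e\,.
\]
Taking expectations in the lemma and using \eqref{eq:avgh}, we obtain
\begin{align}\label{eq:line}
\sum_{e\ni L}\big(1-2\delta-A_e-\E\Delta_e\big)\le2\sqrt{2a\deg L}\,.
\end{align}

\paragraph{Summation.}
Add \eqref{eq:point} over all points and \eqref{eq:line} over all lines. Each edge has one point and one line, so the terms $\E\Delta_e$ cancel. The degrees on each side sum to $m$. Two applications of the Cauchy--Schwarz inequality now give
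\begin{align*}
\sum_e(1-2\delta-A_e)&\le\sqrt{2a}\,\Big(\sum_{v\in\cP}\sqrt{\deg v}+2\sum_{L\in\cL}\sqrt{\deg L}\Big)\\
&\le\sqrt{2am}\,\big(\sqrt{|\cP|}+2\sqrt{|\cL|}\big)\le\sqrt{10\,a\,m\,v(F)}\,.
\end{align*}
Since $\sqrt{10\ln2}<2.7$, it follows that
\begin{align}\label{eq:exact}
\frac1m\sum_eA_e\ge1-2\delta-2.7\sqrt{\frac{\ell+1}{\rho(F)}}\,.
\end{align}

\paragraph{Precision and cost.}
Suppose that each of the $2m$ draws is performed to within total variation distance $\zeta=1/(20m^2)$, given the earlier draws. The run can then be coupled to agree with the exact run except with probability $1/(10m)$. Each advantage changes by at most $1/(5m)$. As $\rho(F)\le m$, this is at most $0.2\sqrt{(\ell+1)/\rho(F)}$, and \eqref{eq:main} follows from \eqref{eq:exact}.

Every draw is from a law proportional to $\exp\{\eta S(\omega)\}$ on a set $\Omega$ of size at most $2^{\ell+1}$. The score $S$ takes integer values in $[-2m,2m]$. We keep a table of scores at each vertex of $F$. To update the tables after the edge $e=(L,v)$, it suffices to evaluate
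\[
f_e(h_e,\cdot)\,,\qquad\Rec(I;L,\cdot\,;v,y_v)\,,\qquad\Rec(I;L,\cdot\,;v,w_e)
\]
on all arguments. This takes at most $3\cdot2^\ell$ calls. The output \eqref{eq:output} is one of the values computed.

To sample, use the weights $\exp\{\eta(S(\omega)-\max S)\}$, which lie in $(0,1]$ and have sum at least $1$. Approximate them to within $2^{1-b}$ by numbers $W(\omega)2^{-b}$, where $W(\omega)\in\{0,\dots,2^b\}$ and $W=2^b$ at the maximizers of $S$. This changes the normalized law by at most $|\Omega|2^{1-b}$ in total variation. That is at most $\zeta/3$ for a suitable $b=\ell+O(\log(2m))$. Sampling from the integer weights to accuracy $\zeta/3$ takes one pass over their partial sums. The total cost is $2^\ell(v(F)+\ell)^{O(1)}$. \qed

\subsection{Proof of Theorem \ref{thm:quantum}}

We use two standard quantum algorithms.
\begin{enumerate}
\item[(i)] \emph{Maximum finding} \cite{DH96}. Given quantum access to an integer-valued function on a set $\Omega$, one can find a maximizer with probability at least $1/2$, using $O(\sqrt{|\Omega|})$ evaluations.
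\item[(ii)] \emph{Amplitude amplification} \cite{BHMT}. Suppose that a predicate marks an unknown fraction $\alpha>0$ of the strings of a given length. Given quantum access to the predicate, one can find a uniformly random marked string with $O(1/\sqrt\alpha)$ evaluations in expectation.
\end{enumerate}
In both cases, the additional work per evaluation is polynomial in the bit lengths involved.

By the preceding proof, it suffices to perform each draw of Algorithm \ref{alg:main} to accuracy $\zeta$. We no longer keep tables. Given the earlier draws, which are classical, a single score $S(\omega)$ can be computed reversibly with $O(m)$ calls to $\Rec$.

First repeat (i) $O(\log(1/\zeta))$ times, to find $\max S$ except with probability $\zeta/3$. The integer weights $W(\omega)$ from the preceding proof can then be computed individually. Mark a pair $(\omega,r)\in\Omega\times\{0,\dots,2^b-1\}$ if $r<W(\omega)$. At least a fraction $1/|\Omega|$ of the pairs is marked. The first coordinate of a uniform marked pair has law proportional to $W$.

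Now run (ii), and stop it after a sufficiently large constant times $\sqrt{|\Omega|}$ evaluations. By Markov's inequality it succeeds with probability at least $1/2$. Conditional on success its output is uniform over the marked pairs, because the algorithm treats these pairs symmetrically. With $O(\log(1/\zeta))$ repetitions, the failure probability is at most $\zeta/3$. The two failure probabilities and the rounding error add up to at most $\zeta$. The total cost is $2^{\ell/2}(v(F)+\ell)^{O(1)}$.

The bound on the share size follows as in the proof of Theorem \ref{thm:lower} below. One assumes $\ell\le2\lambda$, takes $k=\lceil28(2\lambda+1)/\gamma^2\rceil$, and obtains $2^{\ell/2}(3k^3+\ell)^{C_0}>2^\lambda$. \qed

\section{Proofs: Limits on the share size}

\subsection{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:log}}

Consider a scheme for $\Gamma_d$ with share size $\ell$ and error $\delta$, and let $k\le d$. The graph $\Gamma_k$ is an induced subgraph of $\Gamma_d$, so by Lemma \ref{lem:plane} it is admissible in $\Gamma_d$. It has $3k^3$ vertices and density $k/3$. Theorem \ref{thm:attack} therefore gives an attack by at most $3k^3$ parties, with
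\begin{align}\label{eq:grid}
\text{cost}\le2^\ell(3k^3+\ell)^{C_0}\,,\qquad\text{advantage}\ge1-2\delta-\sqrt{\frac{27(\ell+1)}{k}}\,.
\end{align}

To prove the theorem, we may assume $\ell\le\lambda$. Put $\gamma=1-2\delta-\eps$ and $k=\lceil28(\lambda+1)/\gamma^2\rceil$. If $C$ is large enough, then $k\le C\lambda\le d$. The advantage in \eqref{eq:grid} is then strictly greater than $1-2\delta-\gamma=\eps$. Security forces
\[
2^\ell(3k^3+\ell)^{C_0}>2^\lambda\,.
\]
Since $k=O(\lambda/\gamma^2)$ and $\lambda\ge2$, this gives $\ell\ge\lambda-C\log\lambda$ for $C$ large enough.

For the corollary, let $\ell=O(\log n)$. The cost in \eqref{eq:grid} is then polynomial in $n$ for all $k\le d$, and each call to $\Rec$ takes polynomial time. The first claim follows by taking $k=d=(n/3)^{1/3}$. The second follows by taking $k=\lceil27(\ell+1)/\gamma^2\rceil$, which is at most $d$ for large $n$. \qed

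\subsection{Proof of Theorem \ref{thm:upper}}

Order the parties so that those in $U$ come first. Choose independent uniform signs $r_i$, $i\in V$. The \emph{plain share} $z_i$ of party $i$ consists of $sr_i$, together with $r_j$ for every neighbor $j$ that precedes $i$. It has at most $n$ bits, and exactly one bit if $i\in U$. Two adjacent parties recover $s$ from their plain shares.

The plain shares of an independent set $B$ consist of $sr_i$ for $i\in B$ and of $r_j$ for some $j\notin B$. Hence they are jointly independent of $s$.

Let $\kappa=\lceil\lambda+2+\log(1/\eps)\rceil$, and let $\cO:V\times\{0,1\}^\kappa\to\{0,1\}^n$ be the random oracle. A party in $U$ receives its plain share. A party $i\notin U$ receives an independent uniform key $k_i\in\{0,1\}^\kappa$. The dealer publishes $z_i$ masked by a prefix of $\cO(i,k_i)$. Reconstruction is always correct and makes at most two oracle queries.

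Fix an attack by $B$ of cost at most $2^\lambda$. It makes at most $2^{\lambda+1}$ oracle queries, including those made through $\Rec$. Consider a second experiment, in which the masks of the parties outside $B\cup U$ are fresh uniform strings, independent of $\cO$. The two experiments can be coupled to agree until the attack queries $(i,k_i)$ for some $i\notin B\cup U$.

In the second experiment, the view of the attack is independent of $s$ and of these keys. Its advantage there is zero, and each query hits one of these pairs with probability at most $2^{-\kappa}$. The advantage in the real experiment is thus at most $2\cdot2^{\lambda+1-\kappa}\le\eps$. \qed

\section{Proofs: Total share size}

We need a graph in which every large set of vertices contains an induced copy of $\Gamma_d$. The following construction is in the manner of Brown and R\"odl \cite{BR91}.

\begin{lemma}\label{lem:everywhere}
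Let $H$ be a graph on $N$ vertices, let $\beta\in(0,1)$, and let $q$ be a prime with
\begin{align}\label{eq:q}
q\ge\frac{2N}{\beta}\Big(\ln N+\frac2\beta\Big)\,.
\end{align}
There is a graph on $q^2$ vertices in which every set of at least $\beta q^2$ vertices contains an induced copy of $H$.
\end{lemma}

\begin{proof}
Take $\F_q^2$ as the vertex set. For each affine line $\Lambda$, choose an independent uniformly random map $\psi_\Lambda:\Lambda\to V(H)$. Two distinct vertices $u,u'$ lie on a unique line $\Lambda$. Join them if $\psi_\Lambda(u)$ and $\psi_\Lambda(u')$ are adjacent in $H$. If some $\psi_\Lambda$ maps $S\cap\Lambda$ onto $V(H)$, then choosing one preimage of each vertex gives an induced copy of $H$ in $S$.

Fix $S$ with $|S|\ge\beta q^2$. Call a line \emph{rich} if it contains at least $\beta q/2$ elements of $S$. In each parallel class, the lines that are not rich cover at most $\beta q^2/2$ elements of $S$. So each class has at least $\beta q/2$ rich lines, and there are at least $\beta q^2/2$ rich lines in all.

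By \eqref{eq:q}, the probability that the map on a given rich line misses some vertex of $H$ on $S\cap\Lambda$ is at most
\[
N\exp\{-\beta q/(2N)\}\le\exp(-2/\beta)\,.
\]
These events are independent for different lines. All of them occur with probability at most $\exp(-q^2)$. There are at most $2^{q^2}$ sets $S$, so a union bound completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:total}}

Apply Lemma \ref{lem:everywhere} with $H=\Gamma_d$, $d=\lfloor q^{1/4}\rfloor$ and $\beta=q^{-1/10}$. Then $N\le3q^{3/4}$, and the right side of \eqref{eq:q} is $O(q^{19/20})$. So the lemma applies for large $q$. Note that $\beta q^2=n^{19/20}$ and $d\ge n^{1/8}/2$.

Consider a $(\lambda,\eps)$-secure scheme with error $\delta$ for the resulting graph. Let $S$ be the set of parties whose shares have fewer than $\lambda-C\log\lambda$ bits. If $|S|\ge n^{19/20}$, then $S$ contains an induced copy of $\Gamma_d$. Discarding all other shares gives a $(\lambda,\eps)$-secure scheme for $\Gamma_d$ with error $\delta$ and share size less than $\lambda-C\log\lambda$. Since $\lambda\le d/C$, this contradicts Theorem \ref{thm:lower}. \qed

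\end{document}
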